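\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\uu}{\boldsymbol u}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\ww}{\boldsymbol w}
\newcommand{\xx}{\boldsymbol x}
\newcommand{\yy}{\boldsymbol y}
\newcommand{\zz}{\boldsymbol z}
\newcommand{\hf}{\widehat f}

\title[Bisectors and pinned distances by counting reflections]{A short proof of
the perpendicular bisector and pinned distance theorems in finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be odd and let $P\subset\F_q^2$. Hanson, Lund and Roche-Newton proved
that if $|P|\geq q^{4/3}$, then a positive proportion of the points of $P$ each
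determine $\gg q$ distances to $P$, and that if $|P|\geq q^{3/2}$, then $P$
determines $\gg q^2$ perpendicular bisectors.

We deduce both theorems, and the sharp bound for the bisector energy behind
them, from one inequality for the number of points that $P$ shares with its
mirror images. The proof of this inequality takes half a page. It uses only
Parseval's identity and the triangle inequality, and it is the same for every
odd $q$.
\end{abstract}

\keywords{finite fields, perpendicular bisectors, pinned distances, reflections,
second moment method}

\maketitle

\section{Introduction}

Two points of the plane determine a distance, and they also determine a line,
their perpendicular bisector. A large point set is expected to produce many of
each. Over a finite field $\F_q$, which will always have odd order, there are
only $q$ distances and $q^2+q$ lines, and one asks how many points are needed
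before a positive proportion of them must occur.

For $\xx=(x_1,x_2)\in\F_q^2$ put $\|\xx\|=x_1^2+x_2^2$. The \emph{distance}
between $\xx$ and $\zz$ is $\|\xx-\zz\|$. If $\xx\neq\zz$, their
\emph{perpendicular bisector} is
\[B(\xx,\zz):=\{\ba\in\F_q^2:\|\ba-\xx\|=\|\ba-\zz\|\},\]
which is the line through $\frac12(\xx+\zz)$ with normal vector $\xx-\zz$. For
$P\subset\F_q^2$, let
\[B(P):=\{B(\xx,\zz):\xx,\zz\in P,\ \|\xx-\zz\|\neq0\}.\]
The purpose of this note is to give a short proof of the three main results of
Hanson, Lund and Roche-Newton \cite{HLR}. The first concerns bisectors.

\begin{thm}\label{main1}
Every $P\subset\F_q^2$ with $|P|\geq q^{3/2}$ satisfies $|B(P)|\gg q^2$.
\end{thm}

The second concerns the distances measured from a single point, or \emph{pin}.

\begin{thm}\label{main2}
Suppose that $P\subset\F_q^2$ and $|P|\geq q^{4/3}$. Then at least half of the
points $\ba\in P$ satisfy
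\[|\{\|\ba-\bb\|:\bb\in P\}|\gg q.\]
\end{thm}

Without a pin, the exponent $4/3$ is due to Chapman et al.\ \cite{Ch} for
$q\equiv3\pmod4$ and to Bennett et al.\ \cite{BHIPR} in general. With a pin,
the exponent known before \cite{HLR} was $3/2$, from \cite{Ch}. For prime $q$,
Murphy et al.\ \cite{MPPRS} have since lowered it to $5/4$.

The third result bounds the \emph{bisector energy}, a quantity studied in the
real plane by Lund, Sheffer and de Zeeuw \cite{LSZ}. This is the size of the set
\[Q(P):=\{(\xx,\yy,\zz,\ww)\in P^4:B(\xx,\zz)=B(\yy,\ww),\ \|\xx-\zz\|\neq0\}.\]

\begin{thm}\label{energy}
Every $P\subset\F_q^2$ satisfies
\[|Q(P)|\leq\frac{3|P|^4}{q^2}+4q|P|^2.\]
\end{thm}

In \cite{HLR}, this bound is proved with unspecified constants. The quadruples
are sorted by the distance $\|\xx-\yy\|$, and each non-zero distance gives a
graph. Its eigenvalues are estimated by classifying products of two reflections,
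separately for $q\equiv1$ and $q\equiv3\pmod4$. The resulting bounds are summed
using an estimate from \cite{BHIPR}, and a weighted form of Vinh's incidence
theorem \cite{Vinh} then leads to Theorem \ref{main2}. Murphy et al.\
\cite{MPPRS} also sort by distance, and pass to point-plane incidences by means
of the kinematic mapping.

A Fourier-analytic route to pinned distances appears in recent work of Pham and
Xue \cite{PX}, which treats all even dimensions. It combines an exact identity
obtained from Gauss sums with extension estimates for spheres of non-zero
radius. The sphere of radius zero is estimated separately, for each of the two
types of quadratic form.

We work instead with the following quantity. A line is \emph{non-isotropic} if
its normal vectors $\vv$ satisfy $\|\vv\|\neq0$. Such a line $l$ is the axis of
a reflection $\sigma_l$, and we put
\[R(l):=|\{\xx\in P:\sigma_l(\xx)\in P\}|.\]
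If $P$ and $\sigma_l(P)$ behaved like independent random sets, then $R(l)$ would
be near $|P|^2/q^2$. The error is controlled in mean square, for every set $P$.

\begin{thm}\label{variance}
For every $P\subset\F_q^2$,
\[\sum_l\left(R(l)-\frac{|P|^2}{q^2}\right)^2\leq2q|P|^2,\]
where the sum is over all non-isotropic lines.
\end{thm}

Theorems \ref{main1} and \ref{energy} follow from this by Cauchy--Schwarz, and
Theorem \ref{main2} by Chebyshev's inequality. No eigenvalue bound, incidence
theorem, Gauss sum or extension theorem is required, and the residue of $q$
modulo $4$ plays no part.

The example given in \cite{HLR} for Theorem \ref{energy} shows that Theorem
\ref{variance} is also sharp up to the constant. If $P$ is a union of parallel
non-isotropic lines, then $R(l)=|P|$ for the $q$ lines perpendicular to them,
and so the sum is at least $q|P|^2(1-|P|/q^2)^2$.

We have not seen Theorem \ref{variance} elsewhere, but the ideas in its proof
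have a history. Fourier expansions of the overlap between a set and its images
under rigid motions are used in \cite{BHIPR,PY}, where the average is taken over
all motions. Splitting the frequencies into circles is the approach to pinned
distances taken by Liu \cite{Liu} in Euclidean space and by Pham and Xue
\cite{PX} over finite fields. On each circle we use the two-point counting
argument that underlies the $L^4$ estimates of Zygmund \cite{Zyg} and of
Iosevich and Koh \cite{IK}. The observation made here is that these ideas can be
applied directly to $R(l)$. One Fourier expansion then serves for both bisectors
and distances, and the circle of radius zero behaves like all the others.

Section \ref{prelims} fixes notation for reflections and for the Fourier
transform. It contains one elementary geometric lemma, which is verified in
Appendix \ref{appendix}. Theorems \ref{variance}, \ref{energy} and \ref{main1}
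are proved in Section \ref{bisectors}, and Theorem \ref{main2} in Section
\ref{pinned}. None of the papers cited is needed for the proofs.

\subsubsection*{Notation}
We write $X\ll Y$, or $Y\gg X$, if $X\leq CY$ for an absolute constant $C$. The
standard bilinear form is $\xx\cdot\yy$, so that $\|\xx\|=\xx\cdot\xx$.

\section{Preliminaries}\label{prelims}

\subsection{Reflections in the finite plane}
From each non-isotropic direction choose one vector $\vv$, so that
$\|\vv\|\neq0$, and let $V$ be the set of vectors chosen. Then $|V|\leq q+1$,
and each non-isotropic line has the form
\[l_{\vv,t}:=\{\ba\in\F_q^2:2\,\ba\cdot\vv=t\|\vv\|\}\]
for exactly one pair $(\vv,t)\in V\times\F_q$. The reflection in $l=l_{\vv,t}$
is defined by
\[\sigma_l(\xx):=S_{\vv}\xx+t\vv,\qquad\text{where}\qquad
S_{\vv}\xx:=\xx-\frac{2\,\xx\cdot\vv}{\|\vv\|}\,\vv.\]
The map $S_{\vv}$ is linear and invertible, and expanding the definition gives
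$\xx\cdot S_{\vv}\yy=S_{\vv}\xx\cdot\yy$ and $\|S_{\vv}\xx\|=\|\xx\|$. If
$\ba\in l$ then $\ba-S_{\vv}\ba=t\vv$, and so
\begin{equation}\label{centre}
\sigma_l(\xx)=\ba+S_{\vv}(\xx-\ba)\qquad\text{for every }\ba\in l.
\end{equation}

\begin{lemma}\label{geometry}
The following hold in $\F_q^2$.
\begin{enumerate}
\item For $\vv\in V$ and $r,s\in\F_q$, at most two vectors $\xi$ satisfy both
$\|\xi\|=r$ and $\xi\cdot\vv=s$.
\item If $\xi\neq0$, then the vectors $S_{\vv}\xi$, for $\vv\in V$, are distinct.
\item If $\|\xi\|=\|\eta\|\neq0$, then $\eta=S_{\vv}\xi$ for some $\vv\in V$.
\item If $l=B(\xx,\zz)$ is a non-isotropic line, then $\sigma_l(\xx)=\zz$.
\item At most $2q-1$ vectors $\xi$ satisfy $\|\xi\|=0$.
\end{enumerate}
\end{lemma}

\subsection{The Fourier transform}
Fix a non-trivial additive character $\chi$ of $\F_q$. For
$f:\F_q^2\to\mathbb C$, put
\[\hf(\xi):=\frac1q\sum_{\xx}f(\xx)\chi(-\xi\cdot\xx).\]
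Orthogonality of characters gives the inversion formula and Parseval's identity,
\[f(\xx)=\frac1q\sum_\xi\hf(\xi)\chi(\xi\cdot\xx),\qquad
\sum_\xi|\hf(\xi)|^2=\sum_{\xx}|f(\xx)|^2.\]
In one variable, Parseval's identity reads
\begin{equation}\label{parseval}
\sum_{t\in\F_q}\Big|\sum_{s\in\F_q}c_s\chi(ts)\Big|^2=q\sum_{s\in\F_q}|c_s|^2.
\end{equation}

\section{Distinct perpendicular bisectors}\label{bisectors}

From now on $P\subset\F_q^2$ is fixed, and sums over $l$ run over the
non-isotropic lines. We begin with the main inequality. A reflection carries
each frequency to another on the same circle about the origin, so the circles
can be estimated one at a time.

\begin{proof}[Proof of Theorem \ref{variance}]
Let $f$ be the indicator function of $P$. Applying the inversion formula to the
second factor below, and using $\xi\cdot S_{\vv}\xx=S_{\vv}\xi\cdot\xx$, we get
\[R(l_{\vv,t})=\sum_{\xx}f(\xx)f(S_{\vv}\xx+t\vv)
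=\sum_\xi\hf(\xi)\overline{\hf(S_{\vv}\xi)}\,\chi(t\,\xi\cdot\vv).\]
The term $\xi=0$ equals $|P|^2/q^2$. Divide the other frequencies into the sets
$C_r:=\{\xi\neq0:\|\xi\|=r\}$, for $r\in\F_q$. Then
$R(l_{\vv,t})-|P|^2/q^2=\sum_rE_r(\vv,t)$, where
\[E_r(\vv,t):=\sum_{\xi\in C_r}\hf(\xi)\overline{\hf(S_{\vv}\xi)}\,
\chi(t\,\xi\cdot\vv).\]

Fix $r$ and $\vv$. By Lemma \ref{geometry}(1), each value of $\xi\cdot\vv$ is
taken by at most two $\xi\in C_r$. Hence \eqref{parseval} and the inequality
$|\alpha+\beta|^2\leq2|\alpha|^2+2|\beta|^2$ give
\[\sum_t|E_r(\vv,t)|^2\leq2q\sum_{\xi\in C_r}|\hf(\xi)|^2|\hf(S_{\vv}\xi)|^2.\]
Now sum over $\vv\in V$. By Lemma \ref{geometry}(2), for fixed $\xi\in C_r$ the
vectors $S_{\vv}\xi$ are distinct elements of $C_r$, so
\[\sum_{\vv,t}|E_r(\vv,t)|^2\leq2q\Big(\sum_{\xi\in C_r}|\hf(\xi)|^2\Big)^2.\]
Finally, by the triangle inequality in $\ell^2(V\times\F_q)$ and Parseval's
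identity,
\[\Big(\sum_{\vv,t}\Big|\sum_rE_r(\vv,t)\Big|^2\Big)^{1/2}
\leq\sqrt{2q}\,\sum_r\sum_{\xi\in C_r}|\hf(\xi)|^2\leq\sqrt{2q}\,|P|.\qedhere\]
\end{proof}

For a non-isotropic line $l$, let $w(l)$ count the pairs $(\xx,\zz)\in P^2$ with
$B(\xx,\zz)=l$. Since $B(\xx,\zz)$ is a non-isotropic line exactly when
$\|\xx-\zz\|\neq0$, we have $|Q(P)|=\sum_lw(l)^2$ and $B(P)=\{l:w(l)>0\}$.

\begin{proof}[Proof of Theorem \ref{energy}]
Lemma \ref{geometry}(4) shows that $w(l)\leq R(l)$. There are at most
$q(q+1)\leq\frac32q^2$ lines, so Theorem \ref{variance} gives
\[|Q(P)|\leq\sum_lR(l)^2
\leq2\sum_l\frac{|P|^4}{q^4}+2\sum_l\left(R(l)-\frac{|P|^2}{q^2}\right)^2
\leq\frac{3|P|^4}{q^2}+4q|P|^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
For every $q\geq3$ we have $2q-1\leq0.97\,q^{3/2}\leq0.97\,|P|$. So, by Lemma
\ref{geometry}(5),
\[\sum_lw(l)\geq|P|(|P|-2q+1)\gg|P|^2.\]
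Since $|P|^2\geq q^3$, Theorem \ref{energy} gives $|Q(P)|\leq7|P|^4/q^2$. By
Cauchy--Schwarz,
\[|B(P)|\geq\frac{\big(\sum_lw(l)\big)^2}{|Q(P)|}\gg q^2.\qedhere\]
\end{proof}

\section{Application to pinned distances}\label{pinned}

Two points at the same non-zero distance from a pin $\ba$ are mirror images in a
line through $\ba$. The isosceles triangles with apex $\ba$ are therefore
controlled by
\[T(\ba):=\sum_{l\ni\ba}R(l).\]

\subsection*{A random pin}
When $\ba$ is chosen at random, the terms of this sum are pairwise independent.
This is the mechanism behind the second moment proof of Vinh's incidence bound
(compare \cite{MP}), and here it can be used directly.

\begin{lemma}\label{moments}
If $\ba$ is uniformly distributed in $\F_q^2$, then
\[\EE\,T(\ba)\leq\frac{|P|^2}{q}+|P|\qquad\text{and}\qquad
\Var T(\ba)\leq2|P|^2.\]
\end{lemma}

\begin{proof}
We have $T(\ba)=\sum_{\vv\in V}R(l_{\vv,t_{\vv}})$, where
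$t_{\vv}=2\,\ba\cdot\vv/\|\vv\|$. Each $t_{\vv}$ is uniformly distributed in
$\F_q$. Any two of them are independent, because any two elements of $V$ are
linearly independent. So the variances add. A variance is at most the mean
square deviation from any constant, and hence, by Theorem \ref{variance},
\[\Var T(\ba)\leq\sum_{\vv\in V}\frac1q\sum_{t\in\F_q}
\left(R(l_{\vv,t})-\frac{|P|^2}{q^2}\right)^2\leq2|P|^2.\]

The mean is $\frac1q\sum_lR(l)$, and $\sum_lR(l)$ counts the solutions of
$\yy=S_{\vv}\xx+t\vv$ with $\xx,\yy\in P$ and $(\vv,t)\in V\times\F_q$. Here
$\xx$, $\yy$ and $\vv$ determine $t$. If $\xx\neq\yy$ then $\vv$ is determined
too, being parallel to $\xx-\yy$. Thus
$\sum_lR(l)\leq|P|(|P|-1)+(q+1)|P|=|P|^2+q|P|$.
\end{proof}

\subsection*{Counting the distances from a pin}
Let $D(\ba)$ be the number of distinct non-zero values of $\|\ba-\bb\|$ with
$\bb\in P$.

\begin{prop}\label{exceptional}
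Suppose that $|P|\geq2q$, and let $\lambda>0$. Then all but at most
$2q^4/(\lambda|P|)^2$ points $\ba\in\F_q^2$ satisfy
\[D(\ba)\geq\frac{(1-2q/|P|)^2}{1+\lambda+q/|P|}\,q.\]
\end{prop}

\begin{proof}
Fix $\ba$, and let $\nu_r$ be the number of points of $P$ at distance $r$ from
$\ba$. If $\|\xx-\ba\|=\|\yy-\ba\|\neq0$, then Lemma \ref{geometry}(3) and
\eqref{centre} provide a non-isotropic line $l\ni\ba$ with $\sigma_l(\xx)=\yy$.
It follows that $\sum_{r\neq0}\nu_r^2\leq T(\ba)$. Also $\nu_0\leq2q$ by Lemma
\ref{geometry}(5), so Cauchy--Schwarz gives
\[(|P|-2q)^2\leq\Big(\sum_{r\neq0}\nu_r\Big)^2\leq D(\ba)\,T(\ba).\]
By Lemma \ref{moments} and Chebyshev's inequality, the bound
\[T(\ba)\leq\frac{|P|^2}{q}+|P|+\lambda\frac{|P|^2}{q}\]
fails for at most $q^2\cdot2|P|^2/(\lambda|P|^2/q)^2=2q^4/(\lambda|P|)^2$ points
$\ba$. For every other point, the two displayed inequalities give the claim.
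\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $q<64$, every pin determines at least $1>q/64$ distances. Otherwise
$|P|\geq q^{4/3}\geq4q$, and we apply Proposition \ref{exceptional} with
$\lambda=2$. There are at most $q^4/(2|P|^2)\leq|P|/2$ exceptional points, and
all the remaining points of $P$ satisfy $D(\ba)\geq q/13$.
\end{proof}

If $q\to\infty$ and $|P|/q^{4/3}\to\infty$, one may take
$\lambda=(q^4/|P|^3)^{1/4}$ instead. Proposition \ref{exceptional} then shows
that all but $o(|P|)$ pins determine $(1-o(1))q$ distances. For the form
$x_1^2+x_2^2$, this recovers the planar case of the pinned distance theorem of
\cite{PX}.

\appendix
\section{The geometric lemma}\label{appendix}

For $\uu=(u_1,u_2)\neq0$, write $\uu^\perp=(-u_2,u_1)$. Then
$\|\uu^\perp\|=\|\uu\|$, and the vectors orthogonal to $\uu$ are exactly the
multiples of $\uu^\perp$.

\begin{proof}[Proof of Lemma \ref{geometry}]
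(1) The solutions of $\xi\cdot\vv=s$ form a line
$\{\xi_0+k\vv^\perp:k\in\F_q\}$. On this line $\|\xi\|$ is a quadratic
polynomial in $k$ with leading coefficient $\|\vv\|\neq0$.

(2) If $S_{\vv}\xi\neq\xi$, then $\vv$ is parallel to $\xi-S_{\vv}\xi$. If
$S_{\vv}\xi=\xi$, then $\vv$ is parallel to $\xi^\perp$. So $\xi$ and
$S_{\vv}\xi$ determine $\vv$.

(3) If $\xi=\eta$, take $\vv$ parallel to $\xi^\perp$. Otherwise put
$\uu=\xi-\eta\neq0$. Expanding $\|\xi-\uu\|=\|\xi\|$ gives
$\|\uu\|=2\,\xi\cdot\uu$. If $\|\uu\|$ were zero, then $\uu$ and $\xi$ would
both be orthogonal to $\uu$. This would make $\xi$ a multiple of $\uu$,
contradicting $\|\xi\|\neq0$. Hence some $\vv\in V$ is parallel to $\uu$, and
$S_{\vv}\xi=\xi-(2\,\xi\cdot\uu/\|\uu\|)\uu=\eta$.

(4) Let $l=l_{\vv,t}$ and $\ba=\frac12(\xx+\zz)\in l$. The vector $\xx-\ba$ is a
multiple of $\vv$, and $S_{\vv}\vv=-\vv$. So \eqref{centre} gives
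$\sigma_l(\xx)=\ba-(\xx-\ba)=\zz$.

(5) The equation $\xi_2^2=-\xi_1^2$ has one solution with $\xi_1=0$, and at most
two for each other value of $\xi_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHIPR} M. Bennett, D. Hart, A. Iosevich, J. Pakianathan and M. Rudnev,
\emph{Group actions and geometric combinatorics in $\F_q^d$}, Forum Math.
\textbf{29} (2017), 91--110.

\bibitem{Ch} J. Chapman, M. B. Erdo\u{g}an, D. Hart, A. Iosevich and D. Koh,
\emph{Pinned distance sets, $k$-simplices, Wolff's exponent in finite fields and
sum-product estimates}, Math. Z. \textbf{271} (2012), 63--93.

\bibitem{HLR} B. Hanson, B. Lund and O. Roche-Newton, \emph{On distinct
perpendicular bisectors and pinned distances in finite fields}, Finite Fields
Appl. \textbf{37} (2016), 240--264.

\bibitem{IK} A. Iosevich and D. Koh, \emph{Extension theorems for the Fourier
transform associated with nondegenerate quadratic surfaces in vector spaces over
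finite fields}, Illinois J. Math. \textbf{52} (2008), 611--628.

\bibitem{Liu} B. Liu, \emph{An $L^2$-identity and pinned distance problem},
Geom. Funct. Anal. \textbf{29} (2019), 283--294.

\bibitem{LSZ} B. Lund, A. Sheffer and F. de Zeeuw, \emph{Bisector energy and few
distinct distances}, Discrete Comput. Geom. \textbf{56} (2016), 337--356.

\bibitem{MP} B. Murphy and G. Petridis, \emph{A point-line incidence identity in
finite fields, and applications}, Mosc. J. Comb. Number Theory \textbf{6}
(2016), 64--95.

\bibitem{MPPRS} B. Murphy, G. Petridis, T. Pham, M. Rudnev and S. Stevens,
\emph{On the pinned distances problem in positive characteristic}, J. Lond.
Math. Soc. \textbf{105} (2022), 469--499.

\bibitem{PX} T. Pham and B. Xue, \emph{Sharp spherical extension theorem in
$\F_q^{2m}$ and applications}, arXiv:2609.39876 (2026).

\bibitem{PY} T. Pham and S. Yoo, \emph{Intersection patterns and connections to
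distance problems}, arXiv:2304.08004 (2023).

\bibitem{Vinh} L. A. Vinh, \emph{The Szemer\'edi--Trotter type theorem and the
sum-product estimate in finite fields}, European J. Combin. \textbf{32} (2011),
1177--1181.

\bibitem{Zyg} A. Zygmund, \emph{On Fourier coefficients and transforms of
functions of two variables}, Studia Math. \textbf{50} (1974), 189--201.

\end{thebibliography}

\end{document}
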